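\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mkr}{\mathfrak{r}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Cone equivalences and the Jordan decomposition]{Cone equivalences of Lie groups and the Jordan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornulier's theorem that every connected Lie group is cone bilipschitz equivalent to a triangulable group which splits over its exponential radical, with diagonalizable action. We place a triangulable group and its split model, without distortion, in a single group. There they differ by unipotent factors of logarithmic length, so their asymptotic cones coincide.
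\end{abstract}

\maketitle

\section{Introduction}

Asymptotic cones, which go back to Gromov \cite{Gro} and to van den Dries and Wilkie \cite{DW}, record what is left of a metric space when sublinear errors are neglected. Cornulier \cite{C11} calls a map a \emph{cone bilipschitz equivalence} when it induces bilipschitz homeomorphisms on all of them (see Section \ref{s:cone}). Such maps are more flexible than quasi-isometries, and he used them to bring connected Lie groups into a normal form.

We keep his terminology. A Lie group $G$ is \emph{triangulable} if it can be realized as a closed connected group of upper triangular real matrices. Its \emph{exponential radical} $R$ is then the last term of its descending central series, that is, the smallest normal subgroup with nilpotent quotient. Such a group belongs to the class $(\mathcal C_1)$ if it is the semidirect product of $R$ and a closed subgroup whose action on the Lie algebra of $R$ is diagonalizable over $\R$.

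\begin{thm}[{Cornulier \cite[Theorem 1.2]{C11}}]\label{main}
Every connected Lie group $G$ is cone bilipschitz equivalent to some $G_1$ in the class $(\mathcal C_1)$. When $G$ is triangulable with exponential radical $R$, one can take for $G_1$ a semidirect product $R\rtimes (G/R)$ whose exponential radical is $R$.
\end{thm}

It was already known that every connected Lie group is quasi-isometric to a triangulable one (\cite[Lemma 6.7]{C08}; see also \cite[Lemma 3.A.1]{CT}). We start from this fact, as does \cite{C11}. The content of the theorem is thus the triangulable case, which we obtain in the following form.

\begin{thm}\label{close}
Let $G$ be triangulable with exponential radical $R$. There are a group $G_1=R\rtimes(G/R)$ in $(\mathcal C_1)$, with exponential radical $R$, and a Lie group $\Gamma$ containing $G$ and $G_1$ as closed subgroups, with a left-invariant distance $d(g,g')=|g^{-1}g'|$, such that:
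\begin{itemize}
\item[(a)] on both $G$ and $G_1$, the distance $d$ is quasi-isometric to the word distance;
\item[(b)] for some bijection $\psi:G\to G_1$ and some constant $C$,
\[d(g,\psi(g))\le C\log\bigl(2+\min(|g|,|\psi(g)|)\bigr)\qquad(g\in G).\]
\end{itemize}
\end{thm}

By (b), the cones of $G$ and $G_1$ are the same subset of the cone of $\Gamma$. The triangle inequality also gives
\[|d(\psi(g),\psi(g'))-d(g,g')|\le 2C\log(2+|g|+|g'|),\]
so we recover the logarithmic error term of \cite{C11}, with which the theorem is quoted and applied in \cite{C19,Pal,GP1,GP2}.

Here is the idea. Write $G=RH$ with $H$ nilpotent, and let $h=s(h)u(h)$ be the Jordan decomposition of the matrix $h\in H$. Passing from $G$ to $G_1$ amounts to erasing the last factor in
\[rh=r\,s(h)\cdot u(h).\]
This factor stands on the right, so erasing it moves the point by exactly the length of $u(h)$. That length is logarithmic, because products of unipotent triangular matrices grow polynomially.

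The only earlier proof known to us is that of \cite[Section 4]{C11}. It puts two group laws on $R\times V$, where $V$ is a linear complement of $H\cap R$ in $H$, and compares the two resulting formulas for the distance between two points. This requires a length estimate on $V$ taken from \cite{C08}, a bound on the failure of $V$ to be a subgroup, and a Riemannian estimate for unipotent automorphisms of $R$. Working in $\Gamma$ removes these three steps as well as the comparison itself: we only measure how far one point moves, and it makes no difference whether $G$ splits over $R$. Both proofs use the exponential distortion of $R$, due to Guivarc'h \cite{Gu} and Osin \cite{Os}. We need only the upper bound, and we prove it in Appendix \ref{ap}, so that Theorem \ref{close} rests on textbook Lie theory alone.

The group $G_1$, the use of a Cartan subgroup $H$, and the observation that unipotent parts are negligible because they grow polynomially all come from \cite{C11}. Our $\psi$ is the map considered there, up to the choice of a section of $H\to G/R$. The lifting of shortest words from $G/R$ is borrowed from \cite[Lemma 5.2]{C08}. When $G/R$ is abelian, undistorted embeddings close to that of Lemma \ref{undist} appear in \cite{C08} and in \cite[Theorem 2.21]{HMT}.

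\setcounter{tocdepth}{1}
\tableofcontents

\section{Cones and lengths}\label{s:cone}

For nonnegative functions, $f\preceq f'$ means that $f\le Cf'+C$ for some constant $C$, and $f\simeq f'$ means that $f\preceq f'\preceq f$.

\subsection{Cone bilipschitz equivalences}

In a pointed metric space $X$, let $|x|$ be the distance from $x$ to the base point. Let $\omega$ be an ultrafilter on $[1,\infty)$ containing no bounded set. The \emph{asymptotic cone} $\Cone_\omega(X)$ is the metric space associated with the pseudodistance $\lim_\omega d(x_t,x'_t)/t$ on the families $(x_t)_{t\ge1}$ such that $|x_t|\preceq t$.

A map $f:X\to Y$ is a \emph{cone bilipschitz equivalence} if, for every $\omega$, the rule $(x_t)\mapsto(f(x_t))$ gives a well-defined bilipschitz bijection from $\Cone_\omega(X)$ to $\Cone_\omega(Y)$, with constants independent of $\omega$. These maps include quasi-isometries and are closed under composition.

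\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{close}]
As recalled in the introduction, we may assume $G$ triangulable. By (a), we may endow $G$ and $G_1$ with $d$. If one of the families $(g_t)$ and $(\psi(g_t))$ has length $\preceq t$, then $d(g_t,\psi(g_t))\preceq\log t$ by (b). Hence both have length $\preceq t$, and they define the same point of $\Cone_\omega(\Gamma)$. As $\psi$ is onto, $\Cone_\omega(G)$ and $\Cone_\omega(G_1)$ are the same subspace of $\Cone_\omega(\Gamma)$, and $\psi$ induces its identity map.
\end{proof}

\subsection{Lengths}

A \emph{length} on a group is a nonnegative, symmetric, subadditive function vanishing exactly at $1$. On a connected Lie group $L$, we denote by $|\cdot|_L$ the word length for a compact symmetric neighbourhood of $1$. By subadditivity,
\begin{equation}\label{dom}
\text{every length on $L$ which is bounded on compact sets is }\preceq|\cdot|_L.
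\end{equation}
In particular, the choice of the neighbourhood does not matter up to $\simeq$.

Let $T$ be the group of upper triangular real $n\times n$ matrices with positive diagonal. Using the Euclidean operator norm, set
\[\ell(a)=\log\max(\|a\|,\|a^{-1}\|)\qquad(a\in T).\]
This is a continuous length, the identity being the only orthogonal matrix in $T$. Since $\exp$ and $\log$ are polynomial maps between nilpotent and unipotent matrices,
\begin{equation}\label{explog}
\ell(\exp X)\simeq\log(1+\|X\|)\qquad\text{for strictly upper triangular }X.
\end{equation}

\section{A triangulable group and its split model}

Let $G$ be a closed connected subgroup of $T$, with Lie algebra $\g$ and exponential radical $R$. The Lie algebra $\mkr$ of $R$ is the last term of the descending central series of $\g$. It lies in $[\g,\g]$, so $R=\exp\mkr$ is a closed group of unipotent matrices. Let $\pi:G\to N=G/R$ be the projection. Since $G$ is simply connected \cite{Dix}, so is the nilpotent group $N$; hence $N$ is itself triangulable \cite[Chap.~1]{CG}.

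\subsection{Root spaces}

We use two standard facts \cite[Chap.~VII, \S\S1--2]{Bk}. First, if a nilpotent Lie algebra $\h$ acts with real eigenvalues on a finite-dimensional real vector space $E$, then $E$ is the direct sum of invariant \emph{weight spaces} $E_\lambda$, $\lambda\in\h^*$, where each $Y\in\h$ has $\lambda(Y)$ as its only eigenvalue on $E_\lambda$. Second, $\g$ has a \emph{Cartan subalgebra}: a nilpotent subalgebra $\h$ equal to the weight space $\g_0$ of its adjoint action. Fix one, and call \emph{root vectors} the elements of the spaces $\g_\alpha$ with $\alpha\ne0$.

\begin{lem}\label{roots}
The root vectors generate the Lie algebra $\mkr$. In particular, $\g=\mkr+\h$.
\end{lem}
\begin{proof}
Let $\mathfrak m$ be the subalgebra they generate. For $\alpha\neq0$ we have $[\h,\g_\alpha]=\g_\alpha$, so $\g_\alpha$ lies in every term of the descending central series, and $\mathfrak m\subset\mkr$. Conversely, $\h$ normalizes $\mathfrak m$ and $\g=\mathfrak m+\h$. So $\mathfrak m$ is an ideal with nilpotent quotient, and $\mkr\subset\mathfrak m$.
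\end{proof}

The following consequence is proved in Appendix \ref{ap}. Its statement does not depend on the norm, nor on the realization of $G$ by matrices.

\begin{prop}[Guivarc'h, Osin]\label{GO}
In any triangulable group $G$, we have $|\exp X|_G\preceq\log(1+\|X\|)$ for $X\in\mkr$.
\end{prop}

\subsection{The Jordan decomposition}

Let $H=\exp\h$ be the connected Lie subgroup with Lie algebra $\h$. By Lemma \ref{roots}, $\pi$ identifies $H/(H\cap R)$ with $N$. We fix a compact symmetric neighbourhood $S$ of $1$ in $H$, and define $|\cdot|_H$ by $S$ and $|\cdot|_N$ by $\pi(S)$.

Decompose $E=\R^n$ into weight spaces for $\h$. On $E_\lambda$, an element $h\in H$ has a single eigenvalue, namely $\det(h|_{E_\lambda})^{1/\dim E_\lambda}$. Let $s(h)$ be the matrix acting by this scalar on each $E_\lambda$. Then $s$ is a continuous homomorphism whose image commutes with $H$, so $u(h)=s(h)^{-1}h$ also defines a continuous homomorphism. By construction, $h=s(h)u(h)$ is the Jordan decomposition of $h$. In particular $s(h)$ is a polynomial in $h$, so $s(h)$ and $u(h)$ belong to $T$.

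Since $\Ad s(h)$ is the semisimple part of $\Ad h$ on $\mathfrak{gl}_n(\R)$, we have
\begin{equation}\label{scalar}
\Ad(s(\exp Y))X=e^{\alpha(Y)}X\qquad(Y\in\h,\ X\in\g_\alpha).
\end{equation}
By Lemma \ref{roots}, $\mkr$ is therefore spanned by common eigenvectors of $\Ad s(H)$. Thus $s(H)$ normalizes $R$, and its action on $\mkr$ is diagonalizable. Finally, $s$ is trivial on the unipotent group $H\cap R$, so there is a continuous homomorphism $\sigma:N\to T$ with $s(h)=\sigma(\pi(h))$ for $h\in H$.

\begin{lem}\label{unip}
For some constant $c$ and all $h\in H$, we have $\ell(u(h))\le n\log(1+c|h|_H)$.
\end{lem}
\begin{proof}
Let $c$ be the maximum of $\|u(\cdot)-1\|$ on $S$, and let $k=|h|_H$. Then $u(h)=(1+A_1)\cdots(1+A_k)$, with $A_i$ strictly upper triangular of norm at most $c$. Any product of $n$ of the $A_i$ vanishes, so expanding gives $\|u(h)\|\le\sum_{j<n}(ck)^j\le(1+ck)^n$. The same applies to $h^{-1}$.
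\end{proof}

\subsection{The ambient group}

Consider the triangulable group
\[\Gamma=T\times N,\qquad\text{with the length}\quad|(a,x)|=\ell(a)+|x|_N\]
and the associated left-invariant distance $d$.

\begin{lem}\label{undist}
Let $L$ be a closed connected subgroup of $\Gamma$. Suppose that the projection $L\to N$ is onto and that its kernel is the exponential radical of $L$. Then $|g|_L\simeq|g|$ for $g\in L$.
\end{lem}
\begin{proof}
By \eqref{dom}, $|g|\preceq|g|_L$. Conversely, let $g=(a,x)\in L$. Write $x$ as a shortest word in the images of the generators of $L$, and lift this word to get $w\in L$ above $x$ with $|w|_L\preceq|x|_N\le|g|$. Then $r=w^{-1}g$ lies in the exponential radical of $L$, which is a group of unipotent matrices in $T\times\{1\}$. Proposition \ref{GO} for $L$, together with \eqref{explog}, gives $|r|_L\preceq|r|$. Hence
\[|g|_L\le|w|_L+|r|_L\preceq|w|_L+|w|+|g|\preceq|w|_L+|g|\preceq|g|.\qedhere\]
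\end{proof}

\begin{proof}[Proof of Theorem \ref{close}]
Identify $G$ with the graph $\{(g,\pi(g)):g\in G\}$, a closed subgroup of $\Gamma$; this identifies $R$ with $R\times\{1\}$. Set
\[G_1=\{(r\sigma(x),x):r\in R,\ x\in N\}.\]
As $\sigma(N)$ normalizes $R$, this is a subgroup of $\Gamma$. It is closed and connected, hence triangulable. It is the semidirect product of $R$ and the graph of $\sigma$, a closed copy of $N$ whose action on $\mkr$ is diagonalizable.

The exponential radical of $G_1$ is contained in $R$, since $G_1/R$ is nilpotent. The adjoint action of a connected nilpotent Lie group is unipotent, so by \eqref{scalar} every root vector vanishes in the Lie algebra of the largest nilpotent quotient of $G_1$. By Lemma \ref{roots}, the exponential radical of $G_1$ is thus exactly $R$. So $G_1$ is in $(\mathcal C_1)$, and Lemma \ref{undist} applies to both $G$ and $G_1$, proving~(a).

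For each $x\in N$, lift a shortest word in $\pi(S)$ to obtain $h_x\in H$ with $\pi(h_x)=x$ and $|h_x|_H\le|x|_N$. The formula
\[\psi(rh_x,x)=(r\sigma(x),x)\qquad(r\in R,\ x\in N)\]
defines a bijection $G\to G_1$. For $g=(rh_x,x)$, the equality $h_x=\sigma(x)u(h_x)$ gives $g=\psi(g)\cdot(u(h_x),1)$. By Lemma \ref{unip},
\[d(g,\psi(g))=\ell(u(h_x))\le n\log(1+c|x|_N).\]
Since $|x|_N\le\min(|g|,|\psi(g)|)$, this proves (b).
\end{proof}

\begin{ex}
For $G=\R^2\rtimes\R$ with the action given by a Jordan block, and omitting the coordinate $t\in N=\R$, the map is
\[\psi:\begin{pmatrix}e^t&te^t&a\\0&e^t&b\\0&0&1\end{pmatrix}\longmapsto\begin{pmatrix}e^t&0&a\\0&e^t&b\\0&0&1\end{pmatrix}.\]
This is one column operation with coefficient $-t$, and it costs $\simeq\log(1+|t|)$ whatever $a$ and $b$ are. These two groups are not quasi-isometric \cite{Xie}, so the logarithm in Theorem \ref{close} cannot be replaced by a constant.
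\end{ex}

\appendix

\section{Exponential distortion, after Guivarc'h and Osin}\label{ap}

Proposition \ref{GO} is the upper half of an estimate found in \cite{Gu} and \cite[Theorem 1.1]{Os}. We prove it by the classical method: root vectors are contracted by conjugation, and the rest of $R$ is reached by commutators. From the main text we use only \eqref{dom}, \eqref{explog} and Lemma \ref{roots}.

\begin{proof}[Proof of Proposition \ref{GO}]
Fix first a root vector $X\in\g_\alpha$, and let $a=\exp Y$, where $Y\in\h$ and $\alpha(Y)=-1$. The only eigenvalue of $\Ad a$ on $\g_\alpha$ is $1/e<1/2$, so the sequence $(2^k\Ad(a)^kX)_{k\ge0}$ is bounded. For $t\in\R$ and $k=\lceil\log_2(1+|t|)\rceil$, the element $a^k\exp(tX)a^{-k}$ therefore stays in a compact subset of $G$. Hence
\begin{equation}\label{contr}
|\exp(tX)|_G\preceq\log(1+|t|).
\end{equation}

Let $\mkr^1=\mkr$, $\mkr^{i+1}=[\mkr,\mkr^i]$ and $R^i=\exp\mkr^i$. We show that $|r|_G\preceq\ell(r)$ for $r\in R^i$, by descending induction on $i$. For large $i$ the group $R^i$ is trivial, and the case $i=1$ is the proposition, by \eqref{explog}.

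By Lemma \ref{roots}, $\mkr^i/\mkr^{i+1}$ has a basis represented by elements $Z_1,\dots,Z_m$ of the following form, where each $X_j$ is a root vector: $Z_j=X_j$ if $i=1$, and $Z_j=[X_j,Y_j]$ with $Y_j\in\mkr^{i-1}$ if $i\ge2$. In these two cases set, respectively,
\[c_j(t)=e^{tX_j}\qquad\text{and}\qquad c_j(t)=e^{tX_j}e^{Y_j}e^{-tX_j}e^{-Y_j}.\]
By \eqref{contr}, $|c_j(t)|_G\preceq\log(1+|t|)$. By the Baker--Campbell--Hausdorff formula, $c_j(t)\in R^i$, and $\log$ induces a group isomorphism $R^i/R^{i+1}\to\mkr^i/\mkr^{i+1}$ sending the class of $c_j(t)$ to that of $tZ_j$.

Given $r\in R^i$, write $\log r\equiv\sum t_jZ_j$ modulo $\mkr^{i+1}$, and put $w=c_1(t_1)\cdots c_m(t_m)$. As $|t_j|\preceq\|\log r\|$, we have $|w|_G\preceq\ell(r)$ by \eqref{explog}. Moreover $w^{-1}r\in R^{i+1}$, so the induction hypothesis and \eqref{dom} give
\[|r|_G\le|w|_G+|w^{-1}r|_G\preceq|w|_G+\ell(w)+\ell(r)\preceq|w|_G+\ell(r)\preceq\ell(r).\qedhere\]
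\end{proof}

\end{document}
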